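\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\ga{\mathfrak{a}}
\def\gc{\mathfrak{c}}
\def\gf{\mathfrak{f}}
\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gk{\mathfrak{k}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gr{\mathfrak{r}}
\def\gs{\mathfrak{s}}
\def\gt{\mathfrak{t}}
\def\gu{\mathfrak{u}}
\def\gv{\mathfrak{v}}
\def\gso{\mathfrak{so}}
\def\gsu{\mathfrak{su}}
\def\gsp{\mathfrak{sp}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad\,}}
\def\Hom{{\rm Hom}}
\def\pr{{\rm pr}}
\def\rank{{\rm rank\,}}

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
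\newtheorem{proposition}[equation]{Proposition}

\title{Flag Domains and Wallach's Conjecture on\\ Restrictions of the Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_0$ be a connected linear semisimple Lie group and $H_0$ a reductive
subgroup, and suppose that both have discrete series representations.
Wallach conjectured that, if $H_0$ is a symmetric subgroup, then each
irreducible summand in the restriction to $H_0$ of a discrete series
representation of $G_0$ has finite multiplicity. We prove that these
multiplicities are all finite if and only if a minimal parabolic subgroup of
$H_0$ has an open orbit on the real flag manifold of $G_0$. Thus the
conjecture is false, and we list the symmetric pairs for which it is true.
\medskip

For tensor products we can name the representations. For example, if the group
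is $SU(n+1,n)$, $G_{2(2)}$, $F_{4(4)}$, $E_{6(2)}$ or $E_{8(8)}$, then the
tensor product of any two large discrete series representations contains,
infinitely often, every large discrete series representation with the
appropriate central character.
\end{abstract}

\section{Introduction}\label{sec1}
\setcounter{equation}{0}

Much of the representation theory of a semisimple Lie group $G_0$ rests on
Harish--Chandra's admissibility theorem: an irreducible unitary representation
has finite multiplicities under a maximal compact subgroup. That subgroup is
the fixed point set of an involution, and it is natural to ask what survives for
the fixed point set $H_0$ of another involution. Some hypothesis on the
representation is needed, for Kobayashi found a unitary principal series
representation of $SO(5;\C)$ that contains a discrete series representation of
$SO(3,2)$ infinitely often (see \cite{K3}). Wallach conjectured that square
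integrability is enough \cite[Conjecture 3.3]{K2}. In other words, if $\pi$ is
a discrete series representation of $G_0$ and $H_0$ is a symmetric subgroup,
then
\begin{equation}\label{conj}
m(\sigma,\pi) := \dim \Hom_{H_0}(\sigma,\pi|_{H_0}) < \infty
\text{ for every irreducible unitary } \sigma .
\end{equation}

Kobayashi proved (\ref{conj}) when $\pi|_{H_0}$ is discretely decomposable in
the algebraic sense (\cite{K1}, \cite{K2}); see \cite{Ki} for recent work on
such restrictions. In the presence of continuous spectrum, \O rsted and Vargas
\cite{OV} and then Harris, He and \'Olafsson \cite{HHO} proved finiteness under
a transitivity hypothesis on the pair. Kobayashi and Oshima \cite{KO} showed
that all irreducible admissible representations have finite multiplicities, in
the smooth category, just when a minimal parabolic subgroup of $H_0$ has an open
orbit on the real flag manifold of $G_0$. When there is no open orbit their
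theorem does not say that the offending representations are unitary, or that the
intertwining operators are bounded, so it leaves (\ref{conj}) open.
\medskip

In this paper we decide the conjecture for every symmetric pair. Suppose that
$G_0$ and $H_0$ both have discrete series, since otherwise there is nothing to
prove. We show that {\em {\rm (\ref{conj})} holds for all discrete series $\pi$
if and only if the open orbit exists}. Here $H_0$ need only be reductive. The
symmetric pairs with an open orbit were classified by Kobayashi and Matsuki
\cite{KM}, and there are few of them. In particular the conjecture fails for
$SO(2,1) \subset SU(2,1)$. It also fails for tensor products, for every
noncompact simple group with discrete series that is not locally $SO(2n,1)$.
\medskip

Our setting resembles that in the treatment of the Borel -- de Siebenthal discrete
series by \O rsted and Wolf \cite{OW}, which builds on work of Schmid \cite{S}.
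There the representation is the cohomology of a negative bundle over a flag
domain, and it is analyzed by Taylor expansion along the maximal compact
subvariety. Finite multiplicity under a subgroup is read from the Taylor
coefficients, and the family of modules can be followed as the bundle becomes
less negative. We use the Taylor expansion for a finiteness criterion,
Proposition \ref{finite}. For the main theorem we consider all the flag domains in a complex flag
manifold at once. On a certain wall of the negative chamber the modules attached
to the various domains add up to a principal series representation. The passage
to the wall is made by holomorphic differential operators that do not depend on
the domain. It follows that a suitable sum of discrete series representations is
the image of a differential operator on the {\em real} flag manifold, so it
contains sections of arbitrarily small support. Sections supported near
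different orbits of $H_0$ then give independent intertwining operators.
\medskip

Harris, He and \'Olafsson suggested, at the end of the introduction to
\cite{HHO}, that large discrete series should resemble principal series in
having some infinite multiplicities on restriction. Our results confirm this in
the discrete spectrum. The tensoring technique is Zuckerman's \cite{Z}, in the
sheaf theoretic form of Beilinson and Bernstein \cite{BB}.
\medskip

In Section \ref{sec2} we express multiplicities as ranks of period integrals.
In Section \ref{sec3} we recall the flag domain realization, derive a finiteness
criterion from the Taylor expansion, and construct the differential operators.
In Section \ref{sec4} we go to the wall and compare discrete series with
principal series. Section \ref{sec5} contains the geometry of the action of
$H_0$ on a product of real flag manifolds.
\medskip

These pieces are put together in Section \ref{sec6}. The main result is Theorem
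\ref{main}, and Corollary \ref{list} is the classification. For a general pair
Theorem \ref{main} asserts the existence of representations with infinite
multiplicity, without listing them. Theorem \ref{tensor} is explicit, and we end
with the complete answer for tensor products of $SU(2,1)$.

\section{Notation and the Basic Period}\label{sec2}
\setcounter{equation}{0}

Real groups and Lie algebras carry a subscript ${}_0$, which is removed to
indicate complexification. Throughout, $G_0$ is a connected linear semisimple
Lie group, $\theta$ is a Cartan involution, $\gg_0 = \gk_0 + \gs_0$ is the Cartan
decomposition, and $H_0$ is a closed connected $\theta$--stable subgroup. Objects
attached to $H_0$ are primed, as in $\gh_0 = \gk_0' + \gs_0'$. Orthogonality
refers to the Killing form of $\gg_0$, and $\pr : \gg \to \gh$ is the orthogonal
projection.
\medskip

A discrete series representation $\pi$ of $G_0$ restricts to a subrepresentation
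of a multiple of $L^2(H_0)$. Thus $m(\sigma,\pi) = 0$ unless $\sigma$ is in the
discrete series of $H_0$. So we assume
\begin{equation}\label{ranks}
\rank G_0 = \rank K_0 \text{ and } \rank H_0 = \rank K_0'.
\end{equation}
Then $H_0$ has compact center. Passing to a subgroup of finite index has no
effect on (\ref{conj}), so nothing is lost by taking $H_0$ connected.
\medskip

Let $P_0 = M_0A_0N_0 \subset G_0$ and $P_0' \subset H_0$ be minimal parabolic
subgroups. The real flag manifolds are $X = G_0/P_0$ and $X' = H_0/P_0'$. For
$x \in X$ and $y \in X'$ we write $\gp_x \subset \gg_0$ and
$\gp_y \subset \gh_0$ for the real isotropy algebras. Their nilradicals $\gn_x$
and $\gn_y$ are the cotangent spaces. The open orbit condition of the
Introduction is
\begin{equation}\label{open}
H_0 \text{ has an open orbit on } X \times X'.
\end{equation}

By a {\em smooth representation} we mean the Casselman--Wallach globalization of
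a Harish--Chandra module \cite[Chapter 11]{W}. Globalization is an exact functor,
and it yields the smooth vectors of a unitary representation of finite length.
We use the same symbol for all forms of a representation. The principal series
representation $I(\gamma,\nu)$, for $\gamma \in \widehat{M_0}$ and
$\nu \in \ga^*$, acts on the sections of a vector bundle over $X$. It is
normalized to be unitary for imaginary $\nu$.
\medskip

Let $V$ and $W$ be smooth representations of $G_0$ and $H_0$, with smooth
contragredients $V^\vee$ and $W^\vee$. Their {\em period} is the pairing
\begin{equation}\label{period}
\cP(v\otimes w,\, v'\otimes w') =
\int_{H_0} \langle hv,v'\rangle \langle hw,w'\rangle \, dh
\end{equation}
between the algebraic tensor products $V \otimes W$ and $V^\vee \otimes W^\vee$.
If all these integrals converge absolutely we write $r(V,W) \leqq \infty$ for the
rank of $\cP$. The rank is additive on direct sums. Coefficients of a subquotient
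are coefficients of the whole representation, and coefficients multiply under
tensor product. Thus, if $F$ is a finite dimensional representation of $G_0$,
\begin{equation}\label{rules}
\begin{aligned}
& r(V_1,W) \leqq r(V,W) \text{ for every subquotient } V_1 \text{ of } V,
\text{ and} \\
& r(V \otimes F, W) = r(V, F \otimes W).
\end{aligned}
\end{equation}
In each line, convergence on the right gives convergence on the left.
\medskip

A statement holds for {\em sufficiently regular} $\sigma$ if it holds for all
discrete series $\sigma$ whose Harish--Chandra parameter is far enough from every
root hyperplane. For example, given $N$, the coefficients of a sufficiently
regular $\sigma$ are integrable against $\|\Ad(h)\|^N$. That follows from the
estimates of Trombi and Varadarajan \cite{TV}, which extend from $K_0'$--finite
vectors to smooth vectors \cite[Section 15.2]{W}.

\begin{lemma}\label{rank-mult}
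Let $\sigma$ be a discrete series representation of $H_0$ and $\pi$ a unitary
representation of $G_0$ of finite length. If $\pi$ is in the discrete series, or
if $\sigma$ is sufficiently regular, then the period converges and
$r(\pi,\overline{\sigma}) = m(\sigma,\pi)$.
\end{lemma}

\noindent {\bf Proof.} Let $\pi$ be in the discrete series and let $v'$ be a
smooth vector. The Sobolev inequality transverse to $H_0$ gives finitely many
$u_j \in U(\gg)$ such that
$$
\int_{H_0}|\langle hv,v'\rangle|^2dh \leqq
C\sum_j \int_{G_0}|\langle gv,u_jv'\rangle|^2dg \leqq C'\|v\|^2 .
$$
So $v \mapsto \langle hv,v'\rangle$ is a bounded intertwining operator into
$L^2(H_0)$. In the other case the coefficients of $\sigma$ are integrable. In
both cases the period converges and sees only the $\sigma$--isotypic part of
$\pi$. By Schur orthogonality it is a positive multiple of
$\sum_B \langle v,Bw\rangle \overline{\langle v',Bw'\rangle}$, where $B$ runs over
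an orthonormal basis of $\Hom_{H_0}(\sigma,\pi)$. Smooth vectors are dense, so
this form has rank $m(\sigma,\pi)$. \hfill $\square$

\begin{lemma}\label{deform}
Given $c > 0$, the following holds for sufficiently regular $\sigma$ and all
$\gamma \in \widehat{M_0}$. If $r(I(\gamma,\nu),\overline{\sigma})$ is finite for
one $\nu$ with $|{\rm Re}\,\nu| \leqq c$, then it is finite for every imaginary
$\nu$.
\end{lemma}

\noindent {\bf Proof.} Realize the $I(\gamma,\nu)$ on one Hilbert space by
restricting functions to $K_0$. For $|{\rm Re}\,\nu| \leqq c$ the operator
$I(\gamma,\nu)(h)$ is norm continuous in $\nu$. Its norm is at most
$C\|\Ad(h)\|^N$, where $N$ does not depend on $\gamma$. Let $w$ be a smooth unit
vector of $\sigma$, let $d_\sigma$ be the formal degree, and set
$$
E_\nu = d_\sigma \int_{H_0} \overline{\langle hw,w\rangle}\,
I(\gamma,\nu)(h)\,dh .
$$
By Schur orthogonality and dominated convergence, this is a norm continuous
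family of idempotents. So the rank of $E_\nu$ is constant. It is at most
$r(I(\gamma,\nu),\overline{\sigma})$, and for imaginary $\nu$ it is equal to
$m(\sigma,I(\gamma,\nu))$. Now apply Lemma \ref{rank-mult}. \hfill $\square$

\section{Flag Domains and Taylor Expansion}\label{sec3}
\setcounter{equation}{0}

In Sections \ref{sec3} and \ref{sec4} the complex group $G$ is simply connected.
The results on a single group also apply to $H_0$, through a finite cover of its
derived group.
\medskip

Let $Z$ be the manifold of Borel subalgebras of $\gg$, with the positive roots
corresponding to the holomorphic tangent space. For an integral weight $\lambda$
let $\cO(\lambda)$ be the sheaf of sections of the homogeneous line bundle of
weight $\lambda - \rho$. It has infinitesimal character $\lambda$. We say that
$\lambda$ is {\em negative} if $\langle \lambda,\alpha\rangle < 0$ for all
positive roots $\alpha$, and {\em weakly negative} if equality is allowed. The
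first condition is the sufficient negativity of \cite{OW}.
\medskip

A flag domain is an open $G_0$--orbit $D \subset Z$. It contains just one
$K_0$--orbit $Y$ that is a complex submanifold. Let $s = \dim_\C Y$ and define
\begin{equation}\label{vd}
V_D(\lambda): \text{ the module of $K_0$--finite vectors in } H^s(D;\cO(\lambda)).
\end{equation}
If $\lambda$ is negative then the cohomology vanishes in all other degrees, and
as $D$ varies the $V_D(\lambda)$ run over the discrete series of infinitesimal
character $\lambda$ (\cite{S}, \cite{SW}). The center of $G_0$ acts trivially on
them when $\lambda - \rho$ is in the root lattice.
\medskip

Let $\lambda$ be negative and let $\pi$ be the contragredient of $V_D(\lambda)$.
As in \cite[Section 5]{OW}, filter $\cO(\lambda)$ by order of vanishing along
$Y$. The quotients are $\cO(\lambda)|_Y \otimes S^n(\N_Y^*)$. Here the conormal
bundle $\N_Y^*$ has fiber $\gu \cap \gs$, where $\gu$ is the nilradical of a
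Borel subalgebra in $Y$. The functionals that involve only Taylor coefficients of
order $\leqq n$ give an increasing filtration of the Harish--Chandra module of
$\pi$. By Serre duality on $Y$, the graded module is contained in the space of
algebraic sections of a line bundle over the total space of $\N_Y^*$. That total
space maps properly to $\gs$. So the graded module is finitely generated over
$S(\gs)$, with support
\begin{equation}\label{cone}
\cC_\pi = \Ad(K)(\gu \cap \gs).
\end{equation}
This is the known description of the associated variety; see \cite{Y}. It leads
to the following version, for subgroups that need not be compact, of the
admissibility argument of \cite{OW}.

\begin{proposition}\label{finite}
Let $\pi$ and $\sigma$ be discrete series representations of $G_0$ and $H_0$. If
every $K'$--invariant polynomial is constant on
$\cZ = \{(\xi,\xi') \in \cC_\pi \times \cC_{\overline{\sigma}} \mid
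\pr(\xi) + \xi' = 0\}$, then $m(\sigma,\pi) < \infty$.
\end{proposition}

\noindent {\bf Proof.} The multiplicity is at most the dimension of the space of
$(\gh,K')$--coinvariants of the tensor product of the Harish--Chandra modules of
$\pi$ and $\overline{\sigma}$. Filter that space by total order of the Taylor
coefficients. Its graded space is a quotient of the space of $K'$--invariants in
a finitely generated graded module supported on $\cZ$. Those invariants form a
finitely generated module over the ring of invariant polynomials, and by
hypothesis its support is a point. So it is finite dimensional. \hfill $\square$
\medskip

To get lower bounds we vary the line bundle. If $F$ is a finite dimensional
$G$--module then $\cO(\lambda)\otimes F$ has a filtration with quotients
$\cO(\lambda + \mu) \otimes F_\mu$, where $F_\mu$ runs over the weight spaces. If
$\lambda$ is far enough inside the negative chamber, then the $\lambda + \mu$ are
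negative and have different infinitesimal characters, so the filtration splits.
Taking cohomology we obtain

\begin{lemma}\label{tensor-ds}
Given a finite dimensional representation $F$ of $H_0$, if $\sigma$ is
sufficiently regular then $F \otimes \sigma$ is a finite direct sum of discrete
series representations.
\end{lemma}

Near the walls one term still splits off \cite{BB}.

\begin{lemma}\label{split}
Let $\lambda$ be weakly negative, $\mu$ negative, and $F$ the irreducible
$G$--module with extreme weight $\mu$. There are $G$--invariant holomorphic
differential operators
$$
\cO(\lambda) \xrightarrow{\ i\ } \cO(\lambda+\mu)\otimes F^*
\xrightarrow{\ p\ } \cO(\lambda) \quad \text{ with } p\circ i = 1.
$$
\end{lemma}

\noindent {\bf Proof.} The middle sheaf is filtered by the
$\cO(\lambda + \mu - \mu')$, where $\mu'$ runs over the weights of $F$. The sheaf
$\cO(\lambda)$ occurs once, at one end. If $\mu' \ne \mu$ then
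$|\lambda + \mu - \mu'| > |\lambda|$, because
$\langle \lambda,\mu - \mu'\rangle \geqq 0$. So a polynomial in the Casimir
operator projects onto a summand isomorphic to $\cO(\lambda)$. \hfill $\square$
\medskip

In particular $V_D(\lambda)$ is the summand of $V_D(\lambda+\mu)\otimes F^*$ with
infinitesimal character $\lambda$. By definition \cite{Z}, the nonzero
$V_D(\lambda)$ are therefore the limits of discrete series with that
infinitesimal character.

\section{Continuation to the Wall}\label{sec4}
\setcounter{equation}{0}

Let $\gt_M + \ga$ be a Cartan subalgebra of $\gg$ with $\gt_M$ in $\gm$. The
real roots are the ones that vanish on $\gt_M$. Because of (\ref{ranks}) some
mutually orthogonal real roots span $\ga^*$. We call an integral weight of
$\gt_M + \ga$ a {\em wall weight} if it vanishes on $\ga$ and is orthogonal to no
roots other than the real ones. The wall weights are the points of a full lattice
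in $i\gt_{M,0}^*$ that avoid finitely many hyperplanes. Write $\lambda^-$ for the
weakly negative conjugate of $\lambda$.
\medskip

We need a known fact about $L$--packets. Let $\phi_\lambda$ be the Langlands
parameter on $W_\R = \C^\times \cup j\C^\times$ for which
$\phi_\lambda(z) = (z/\overline{z})^\lambda$, and for which $\phi_\lambda(j)$
acts on the dual torus by inversion. Then the members of the packet of
$\phi_\lambda$ are the nonzero limits of discrete series with infinitesimal
character $\lambda$. See \cite[Section 4.3]{Sh}, which is based on the character
identities of \cite{KZ}.

\begin{lemma}\label{wall}
For each wall weight $\lambda$ there is $\delta_\lambda \in \widehat{M_0}$, of
infinitesimal character $\lambda|_{\gt_M}$, such that $I(\delta_\lambda,0)$ is a
direct sum of modules $V_D(\lambda^-)$.
\end{lemma}

\noindent {\bf Proof.} The centralizer of $\phi_\lambda(\C^\times)$ has root
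system dual to the system of real roots, and $\phi_\lambda(j)$ acts on it by an
involution. Its Weyl group contains $-1$ on the span of the roots, so that span
has a basis of strongly orthogonal roots. Conjugate $\phi_\lambda$ by the
corresponding Cayley transforms. This does not change
$\phi_\lambda|_{\C^\times}$, and now $\phi_\lambda(j)$ acts as $+1$ on that span
and as $-1$ on its orthogonal complement. So $\phi_\lambda$ factors, as a
discrete parameter, through the $L$--group of $M_0A_0$.

By the construction in \cite{L}, the packet then contains every constituent of
the representation induced from the corresponding representation of $M_0A_0$. The
latter has infinitesimal character $\lambda$, so it is trivial on $A_0$. The
induced representation is unitary, hence is the direct sum of its constituents.
\hfill $\square$
\medskip

We use Lemma \ref{wall} twice. First, for $G_0$, it shows that a single finite
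dimensional representation leads from the discrete series to all $M_0$--types.

\begin{proposition}\label{all-types}
There are a finite dimensional $G$--module $F_1$ and a constant $c$ with the
following property. For every $\gamma \in \widehat{M_0}$, some $I(\gamma,\nu)$
with $|\nu| \leqq c$ is a subquotient of $\Pi \otimes F_1$, where $\Pi$ is a
finite direct sum of discrete series representations trivial on the center of
$G_0$.
\end{proposition}

\noindent {\bf Proof.} Let $M_0^0$ be the identity component of $M_0$. Every
point of $i\gt_{M,0}^*$ is within a fixed distance of a wall weight. So we can
choose $\lambda$ such that $\gamma$ and $\delta_\lambda$ have
$M_0^0$--constituents whose highest weights differ by a bounded amount. Let
$\epsilon$ be the $M_0^0$--type with that difference as an extreme weight. It
occurs in $\gamma \otimes \delta_\lambda^*$, by \cite{PRV}. Thus $\gamma$ occurs
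in $\delta_\lambda \otimes {\rm Ind}_{M_0^0}^{M_0}(\epsilon)$.

Only finitely many $\epsilon$ arise, and every $M_0$--type occurs in some finite
dimensional $G$--module. So there is one $G$--module $F_2$ such that
$\gamma \subset \delta_\lambda \otimes F_2$ in all cases. Filtering $F_2$ by
$\ga$--weights, we see that $I(\gamma,\nu)$ is a subquotient of
$I(\delta_\lambda,0)\otimes F_2$ for some $\ga$--weight $\nu$ of $F_2$.

Now fix one negative weight $\mu$ in each coset of the root lattice. For one of
them the $V_D(\lambda^- + \mu)$ are trivial on the center. By Lemmas \ref{split}
and \ref{wall}, $I(\delta_\lambda,0)$ is a summand of $\Pi \otimes F^*$, where
$\Pi$ is a sum of those modules and $F$ has extreme weight $\mu$. Let $F_1$ be
the sum of the finitely many $F^* \otimes F_2$. \hfill $\square$
\medskip

Second, for $H_0$, it gives discrete series vectors with small support.

\begin{proposition}\label{local}
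There are an $H_0$--homogeneous vector bundle $\W \to X'$ and a nonzero
$H_0$--invariant differential operator $T$ on $\W$ with the following property.
The image of $T$ is contained in a closed subrepresentation
$\Sigma \subset C^\infty(X';\W)$ that is a finite direct sum of discrete series
representations. These can be taken as regular as we wish.
\end{proposition}

\noindent {\bf Proof.} We work with the simply connected complex group of
$[\gh,\gh]$ and its real form. Fix a wall weight $\lambda$, write
$I = I(\delta_\lambda,0) = \bigoplus_n V_{D_n}(\lambda^-)$, and choose $\mu$ far
inside the negative chamber with $\lambda^- + \mu - \rho$ in the root lattice.
Apply Lemma \ref{split} to $\lambda^-$ and $\mu$. In terms of dual bases
$\{f_k\}$ and $\{f_k^*\}$ of $F$ and $F^*$, write
$$
i(a) = \sum_k b_k(a)\otimes f_k^* \ \text{ and } \ p(a \otimes f_k^*) = e_k(a),
\quad \text{ so that } \sum_k e_kb_k = 1.
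$$
The same components define invariant differential operators
$$
\cO(\lambda^-)\otimes F \xrightarrow{\ b\ } \cO(\lambda^-+\mu)
\xrightarrow{\ e\ } \cO(\lambda^-)\otimes F,
$$
namely $b(a\otimes f_l) = b_l(a)$ and $e(a) = \sum_k e_k(a)\otimes f_k$. The
matrix entries $e_kb_l$ of $e \circ b$ are global differential operators on
$\cO(\lambda^-)$. Every such operator comes from the enveloping algebra
\cite{BB}. Let $u_{kl} \in U(\gh)$ represent $e_kb_l$, and let $T$ be the matrix
$(u_{kl})$.

Note that $T$ does not depend on the flag domain. On each
$V_{D_n}(\lambda^-)\otimes F$ it is an intertwining operator that factors through
the discrete series module $V_{D_n}(\lambda^- + \mu)$. So $T$ is an intertwining
operator on the Harish--Chandra module of $I \otimes F$, and its image is a sum
of those modules. It is nonzero because $\sum u_{kk}$ acts as the identity on
$I$.

On the other hand $I \otimes F$ is the space of sections of a homogeneous vector
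bundle $\W \to X'$, and there $T$ is a differential operator because its entries
are in $U(\gh)$. Let $\Sigma$ be the closure of its image. The center acts on
$I \otimes F$ by a character, which is trivial because it is trivial on $\Sigma$.
So everything descends to the adjoint group and can be lifted to $H_0$.
\hfill $\square$

\section{Prehomogeneity and Proper Actions}\label{sec5}
\setcounter{equation}{0}

Fix $y \in X'$, and decompose $\gh_0$ into restricted root spaces $\gh_\alpha$ so
that $\gn_y$ is the sum of the positive ones. An element $\xi \in \gn_y$ is
{\em principal} if its component $\xi_\alpha$ is nonzero for every simple
$\alpha$. In that case $\sum \xi_\alpha$, summed over the simple roots, belongs
to an $\mathfrak{sl}_2$--triple whose semisimple element has value $2$ on each
simple root. It follows that $[\gp_y,\xi] = \gn_y$. So the cotangent space
$\gn_y$ is prehomogeneous under the isotropy group, and principal elements have
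open orbits. The principal symbol of a nonzero invariant differential operator is
a nonzero equivariant polynomial on $\gn_y$, which cannot vanish on an open
orbit. This proves

\begin{lemma}\label{symbol}
The principal symbol of the operator $T$ of {\rm Proposition \ref{local}} is
nonzero at every principal element of $\gn_y$.
\end{lemma}

For a simple root $\alpha$ let $\gr_\alpha$ denote the parabolic subalgebra
$\gp_y + \gh_{-\alpha} + \gh_{-2\alpha}$.

\begin{lemma}\label{no-principal}
Let $\gc$ be a subalgebra of $\gh_0$. If $\gn_y \cap \gc^\perp$ contains no
principal element, then $\gr_\alpha = \gp_y + (\gc \cap \gr_\alpha)$ for some
simple $\alpha$.
\end{lemma}

\noindent {\bf Proof.} A real vector space is not a finite union of proper
subspaces. So there is a simple $\alpha$ with $\xi_\alpha = 0$ for all
$\xi \in \gn_y \cap \gc^\perp$. Take orthogonal complements in $\gh_0$ to get
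$\gh_{-\alpha} \subset \gp_y + (\gc \cap \gr_\alpha)$. If
$w_1, w_2 \in \gh_{-\alpha}$, then the bracket of any elements of $w_1 + \gp_y$
and $w_2 + \gp_y$ is congruent to $[w_1,w_2]$ modulo $\gp_y + \gh_{-\alpha}$.
Since $\gc \cap \gr_\alpha$ is a subalgebra and
$[\gh_{-\alpha},\gh_{-\alpha}] = \gh_{-2\alpha}$, the assertion follows.
\hfill $\square$
\medskip

For the rest of this section we assume that
\begin{equation}\label{no-ideal}
\gh_0 \text{ contains no noncompact ideal of } \gg_0 .
\end{equation}
The next proof uses convexity of Busemann functions in the manner of \cite{KLM}.

\begin{lemma}\label{proper}
$H_0$ acts properly on some nonempty invariant open set
$\Omega \subset X \times X'$.
\end{lemma}

\noindent {\bf Proof.} Let $\zeta'$ be a regular element of a maximal abelian
subspace $\ga_0' \subset \gs_0'$. Choose $\zeta'' \in \gs_0 \cap \gh_0^\perp$
with a nonzero component in each weight space of $\ga_0'$ on $\gh_0^\perp$ of
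nonzero weight. Let $\zeta = \zeta' + \zeta''$. An element of $\gs_0'$ that
commutes with $\zeta$ commutes with both summands, so it lies in $\ga_0'$ and
centralizes $\gh_0^\perp$. The centralizer of $\gh_0^\perp$ in $\gh_0$ is an
ideal of $\gg_0$, so by (\ref{no-ideal}) the element is zero. Thus $\ad\zeta$ is
injective on $\gs_0'$. After a small perturbation $\zeta$ is also regular in
$\gs_0$.

Identify $X$ with $\Ad(K_0)\zeta$ and $X'$ with $\Ad(K_0')(-\zeta')$. Each
$x \in X$ defines a convex Busemann function $b_x$ on $G_0/K_0$, scaled to have
gradient $-x$ at the base point. Likewise $y \in X'$ defines $b_y$ on the totally
geodesic submanifold $H_0/K_0'$. These functions depend smoothly on $x$ and $y$,
and they are equivariant up to additive constants. Let $\Omega$ be the set of all
$(x,y)$ for which the convex function $b_x + b_y$ on $H_0/K_0'$ has a
nondegenerate critical point.

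The set $\Omega$ is open and invariant. It contains $(\zeta,-\zeta')$, for at the
base point the gradients cancel, and the Hessian $|\ad\zeta|$ of $b_\zeta$ is
positive definite on $\gs_0'$. The critical point is unique by convexity. It
defines a continuous equivariant map $\Omega \to H_0/K_0'$, so the action on
$\Omega$ is proper. \hfill $\square$
\medskip

The following argument is an infinitesimal form of the local structure theorem
for reductive group actions; compare \cite{Kp}.

\begin{lemma}\label{conormal}
There is a point $(x,y) \in \Omega$ such that
$\gn_y \cap (\gn_x \cap \gh_0)^\perp$ contains a principal element.
\end{lemma}

\noindent {\bf Proof.} Choose $(x,y) \in \Omega$ so that, with $y$ fixed, each
$\dim(\gn_x \cap \gr_\alpha)$ is constant near $x$. Suppose that the assertion
fails there. By Lemma \ref{no-principal}, for some $\gr = \gr_\alpha$ the
subalgebra $\gv = \gn_x \cap \gr$ satisfies $\gr = \gp_y + \gv$. In particular
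$\gv \ne 0$ and $\gp_x \cap \gr = \gv + (\gp_x \cap \gp_y)$.

Let $\zeta_x$ be the regular element of $\gs_0$ identified with $x$ above.
Pairing with $\zeta_x$ is a real character of $\gp_x$. It vanishes on $\gn_x$. It
also vanishes on $\gp_x \cap \gp_y$, which is the Lie algebra of a compact group
by Lemma \ref{proper}. So
$\zeta_x \in (\gp_x \cap \gr)^\perp = \gn_x + \gr^\perp$, and we have an element
$$
\zeta^* \in (\zeta_x + \gn_x) \cap \gr^\perp \subset (\gn_x + \gr)^\perp .
$$

Let $w \in \gv$ and $a \in \gg_0$. By constancy of dimension there is a smooth
curve $w(t) \in \Ad(\exp ta)\gn_x \cap \gr$ with $w(0) = w$. Differentiation
gives $[a,w] \in \gn_x + \gr$. Thus $\langle [a,w],\zeta^*\rangle = 0$ for all
$a$, which says that $[w,\zeta^*] = 0$. But $\ad\zeta^*$ is invertible on
$\gn_x$. So $\gv = 0$, a contradiction. \hfill $\square$

\section{Multiplicities and Classification}\label{sec6}
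\setcounter{equation}{0}

Let $\V \to X$ and $\W \to X'$ be homogeneous vector bundles, and write
$\mathbb{E} = \V \boxtimes \W$. Let $\mathbb{E}^\vee$ be the dual bundle tensored
with densities. A differential operator $T$ on $\mathbb{E}$ has a transpose
${}^tT$ on $\mathbb{E}^\vee$. Infinite multiplicity comes from the following
observation.

\begin{lemma}\label{infinite}
Let $V \subset C^\infty(X;\V)$ and $W \subset C^\infty(X';\W)$ be closed
subrepresentations whose period converges. Let $T$ be a differential operator
that maps $C^\infty(X;\V)\otimes C^\infty(X';\W)$ into $V \otimes W$. Suppose
that {\rm (\ref{open})} fails. Suppose also that, over an invariant open set
where $H_0$ acts properly, $\mathbb{E}^\vee$ has a smooth $H_0$--invariant
section $\eta$ with ${}^tT\eta \ne 0$. Then $r(V,W) = \infty$.
\end{lemma}

\noindent {\bf Proof.} Choose an open product set $O = U \times U'$, relatively
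compact in the given invariant set, on which ${}^tT\eta$ has no zeros. For
sections with compact support in $O$ define
$$
\beta(f,f') = \int_{H_0}\langle h\cdot Tf,\, f'\rangle\, dh .
$$
By properness only a fixed compact subset of $H_0$ contributes, so $\beta$ is
continuous. Finite sums of product sections are dense, and on them $\beta$ is
pulled back from the period of $V$ and $W$. Thus the rank of $\beta$ is at most
$r(V,W)$.

As no orbit is open, for every $n$ there are points $q_1,\dots,q_n \in O$ on
different orbits. These orbits are closed in the invariant set. So there are
$\chi_i \in C_c^\infty(O)$ such that the average
$\overline{\chi}_i = \int_{H_0} h\cdot\chi_i\,dh$ is $1$ near $q_i$ and $0$ near
the other $q_j$. Choose $f_j$, supported in a sufficiently small neighborhood of
$q_j$, with $\langle f_j,{}^tT\eta\rangle = 1$. Since $T$ does not enlarge
supports,
$$
\beta(f_j,\chi_i\eta) = \langle Tf_j,\overline{\chi}_i\,\eta\rangle = \delta_{ij}.
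$$
So $\beta$ has rank $\geqq n$. \hfill $\square$

\begin{theorem}\label{main}
Let $G_0$ be a connected linear semisimple Lie group and $H_0$ a closed connected
$\theta$--stable subgroup. Suppose that both have discrete series
representations. Then the following are equivalent.

{\rm 1.} $m(\sigma,\pi) < \infty$ for every discrete series representation $\pi$
of $G_0$ and every irreducible unitary representation $\sigma$ of $H_0$.

{\rm 2.} A minimal parabolic subgroup of $H_0$ has an open orbit on $G_0/P_0$.
\end{theorem}

\noindent {\bf Proof.} Given (2), the theorem of Kobayashi and Oshima \cite{KO}
says that the continuous $H_0$--maps between the smooth vectors of $\pi$ and
$\sigma$ form a finite dimensional space. Bounded intertwining operators
$\pi \to \sigma$ restrict injectively into that space, and (1) follows.
\medskip

Now suppose that (2), and so (\ref{open}), fails. We will show that (1) fails for
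some $\pi$ that is trivial on the center of $G_0$. That statement depends only on
the Lie algebras, so we may take $G$ simply connected. If an ideal $\gg_1$ of
$\gg_0$ lies in $\gh_0$, write $\gg_0 = \gg_1 \oplus \gg_2$ and
$\gh_0 = \gg_1 \oplus \gh_2$. Then (\ref{open}) fails for $(\gg_2,\gh_2)$, and an
example for that pair gives one for $(\gg_0,\gh_0)$ by exterior tensor product.
So we may assume (\ref{no-ideal}).
\medskip

Suppose, to the contrary, that $m(\sigma,\pi) < \infty$ for all discrete series
$\sigma$ and all discrete series $\pi$ trivial on the center. Let $F_1$ and $c$
be as in Proposition \ref{all-types}, and let $\sigma$ be sufficiently regular.
Given $\gamma$, take $\nu$ and $\Pi$ from that proposition. By (\ref{rules}) and
Lemmas \ref{tensor-ds} and \ref{rank-mult},
$$
r(I(\gamma,\nu),\sigma) \leqq r(\Pi \otimes F_1,\sigma)
= r(\Pi, F_1 \otimes \sigma) < \infty .
$$
The regularity required of $\sigma$, here and in Lemma \ref{deform}, does not
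depend on $\gamma$. So we can choose $\W$, $T$ and $\Sigma$ in Proposition
\ref{local} in such a way that
\begin{equation}\label{allfinite}
r(I(\gamma,\nu),\Sigma) < \infty \text{ for all } \gamma \in \widehat{M_0}
\text{ and all imaginary } \nu .
\end{equation}

We contradict (\ref{allfinite}) by treating all the $(\gamma,\nu)$ together. Let
$\widetilde{\Omega}$ be the inverse image of $\Omega$ in $(G_0/N_0) \times X'$.
It is a principal $M_0A_0$--bundle over $\Omega$. The action of $H_0$ on it is
proper. It is also free, because the stabilizers are compact and unipotent. Let
$(x,y)$ and a principal element
$\xi \in \gn_y \cap (\gn_x \cap \gh_0)^\perp$ be given by Lemma \ref{conormal},
and let $q \in \widetilde{\Omega}$ lie over $(x,y)$.

The cotangent space at $q$ is $\gp_x \oplus \gn_y$. As
$\xi \in \gp_x + \gh_0^\perp$, there is $\xi_1 \in \gp_x$ with
$\pr(\xi_1) + \xi = 0$. In other words $(\xi_1,\xi)$ is conormal to the
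$H_0$--orbit of $q$. So there is a smooth real $H_0$--invariant function
$\varphi$ on $\widetilde{\Omega}$ with $d\varphi(q) = (\xi_1,\xi)$.

Pull $\W^\vee$ back to $\widetilde{\Omega}$, and let ${}^tT$ act in the second
variable. Averaging a compactly supported section over $H_0$, we get an invariant
section $\eta_0$ with any prescribed value at $q$. By Lemma \ref{symbol} we can
choose that value outside the kernel of the principal symbol of ${}^tT$ at $\xi$.
Then $e^{-it\varphi}\,{}^tT(e^{it\varphi}\eta_0)$, evaluated at $q$, is a nonzero
polynomial in $t$. So for some real $t$ the invariant section
$\eta_1 = e^{it\varphi}\eta_0$ satisfies $({}^tT\eta_1)(q) \ne 0$.

Since $H_0$ acts properly on $\Omega$, the support of $\eta_1$ is proper over
$\Omega$. Thus we can take Fourier transforms along the fibers,
$$
\eta(g,y') = \int_{M_0A_0} a^{\rho_\ga - \nu}\,\gamma^*(m)v \otimes
\eta_1(gma,y')\,dm\,da .
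$$
Here $\nu$ is imaginary, $v$ is a vector of $\gamma^*$, and $\rho_\ga$ is half
the sum of the $\ga$--roots of $\gn$. Each $\eta$ is a smooth $H_0$--invariant
section of $(\V \boxtimes \W)^\vee$ over $\Omega$, where $\V$ is the bundle of
$I(\gamma,\nu)$. The transform commutes with ${}^tT$. By Fourier inversion on
$M_0A_0$, we have ${}^tT\eta \ne 0$ for some $\gamma$, $\nu$ and $v$. Lemma
\ref{infinite}, applied to $1 \otimes T$, now gives
$r(I(\gamma,\nu),\Sigma) = \infty$. That contradicts (\ref{allfinite}).
\hfill $\square$
\medskip

The symmetric pairs that satisfy (\ref{open}) are listed in
\cite[Theorem 1.3]{KM}. Selecting the ones that satisfy (\ref{ranks}), we arrive
at

\begin{corollary}\label{list}
Let $(G_0,H_0)$ be a symmetric pair in which both groups have discrete series.
Wallach's conjecture holds for $(G_0,H_0)$ if and only if each irreducible factor
of $(\gg_0,\gh_0)$ is trivial, compact or riemannian, or is isomorphic to one of
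the following.
$$
\begin{array}{|l|l|}\hline
\gg_0 & \gh_0 \\ \hline\hline
\gso(2p+2q,1) & \gso(2p)\oplus\gso(2q,1) \\ \hline
\gsu(p+q,1) & \gs(\gu(p)\oplus\gu(q,1)) \\ \hline
\gsp(p+q,1) & \gsp(p)\oplus\gsp(q,1) \\ \hline
\gf_{4(-20)} & \gso(8,1) \\ \hline
\gso(p+1,2q) & \gso(p,2q) \\ \hline
\gsu(p+1,q) & \gu(p,q) \\ \hline
\gsp(p+1,q) & \gsp(p,q)\oplus\gsp(1) \\ \hline
\gso^*(2n+2) & \gso^*(2n)\oplus\gso(2) \\ \hline
\gso(2n,2) & \gu(n,1) \\ \hline
\gso(2n,1)\oplus\gso(2n,1) & \gso(2n,1), \text{ diagonal} \\ \hline
\end{array}
$$
\end{corollary}

We turn to tensor products for quasi--split groups, where no regularity is needed
and the representations can be prescribed. Let $H_0$ be a quasi--split real form,
with discrete series, of a simply connected complex simple group. An irreducible
representation is {\em large} if it has maximal Gelfand--Kirillov dimension
\cite{V}. For a discrete series representation $\pi$ this means that the cone
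(\ref{cone}) contains regular nilpotent elements. Write $\pi^+$ for the direct
sum of the distinct conjugates of $\pi$ under the group of real points of the
adjoint group. If the center of $H$ has odd order then $H_0$ maps onto that
group, so $\pi^+ = \pi$. This is the case for $SU(n+1,n)$, $G_{2(2)}$,
$F_{4(4)}$, $E_{6(2)}$ and $E_{8(8)}$.

\begin{theorem}\label{tensor}
Let $H_0$ be as above, other than $SL(2;\R)$. Let $\pi_1$, $\pi_2$ and $\pi_3$ be
large discrete series representations whose central characters have product $1$.
Then some summand of $\overline{\pi_3}^{\,+}$ occurs with infinite multiplicity in
$\pi_1^+ \otimes \pi_2^+$.
\end{theorem}

\noindent {\bf Proof.} By Casselman's subrepresentation theorem $\pi_j$ embeds in
a principal series $I_j$, which is the space of sections of a line bundle over
$X'$. The class of $I_j$ is fixed by the real points of the adjoint group, so
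$\pi_j^+ \subset I_j$. Kostant \cite[Section 6]{Ko} showed that the large
constituents of $I_j$ have multiplicity one and form a single orbit under that
group. So $I_j/\pi_j^+$ has no large constituent, and the associated variety of
its annihilator contains no regular nilpotent element \cite{V}. Thus, given a
principal covector $\xi_j$, there is $u_j \in U(\gh)$ whose principal symbol is
nonzero at $\xi_j$ and which satisfies $u_jI_j \subset \pi_j^+$.

Take $G_0 = H_0 \times H_0$, so that $X \times X' = (X')^3$, and let
$(y_1,y_2,y_3)$ be a generic point of $\Omega$. The stabilizer of $(y_1,y_2)$ is
a Cartan subgroup, say with Lie algebra $\gc$. When a torus acts on an
irreducible variety, the generic stabilizer is the kernel of the action. So the
stabilizer of a generic triple is the center of $H_0$, and we shrink $\Omega$ to
make that true everywhere. There is no open orbit, because $\dim\gc < \dim X'$.

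We claim that $\gn_{y_3} \cap \gc^\perp$ contains a principal element. If
$\gr_\alpha \ne \gh_0$, the same remark on torus actions gives
$\gc \cap \gr_\alpha = 0$. If $\gr_\alpha = \gh_0$, then
$\gp_{y_3} + \gc \ne \gr_\alpha$ by dimension. So the claim follows from Lemma
\ref{no-principal}. The conormal space of the orbit is
$$
\{(\xi_1,\xi_2,\xi_3) \mid \xi_j \in \gn_{y_j} \text{ and }
\xi_1 + \xi_2 + \xi_3 = 0\},
$$
and its third projection is $\gn_{y_3} \cap \gc^\perp$. By symmetry a generic
conormal vector has all three $\xi_j$ principal.

Choose an invariant real function $\varphi$ with that differential, choose the
$u_j$ accordingly, and let $T = u_1 \otimes u_2 \otimes u_3$. The center acts
trivially on the product of the three line bundles, so the dual bundle has an
invariant section $\eta_0$ that is nonzero at $(y_1,y_2,y_3)$. As before,
${}^tT(e^{it\varphi}\eta_0) \ne 0$ for some $t$. Lemma \ref{infinite} gives
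$r(\pi_1^+ \boxtimes \pi_2^+,\pi_3^+) = \infty$, and Lemma \ref{rank-mult}
completes the proof. \hfill $\square$
\medskip

Consider the smallest case, $H_0 = SU(2,1)$. Here
$\gs' = \C^2 \oplus (\C^2)^*$, with $K'$ acting as $GL(2;\C)$. There are three
flag domains. The holomorphic and antiholomorphic discrete series have the two
summands as their cones (\ref{cone}). The quaternionic discrete series is large,
and its cone is $\{(u,v) \mid v(u) = 0\}$.

For a tensor product, the set $\cZ$ of Proposition \ref{finite} consists of
triples $(u_j,v_j)$ in these cones with sum zero, and the invariant polynomials
are generated by the $v_i(u_j)$. Suppose that one of the three representations is
not quaternionic, say with $v_1 = 0$ on its cone. Then $v_3 = -v_2$ annihilates
$u_2$ and $u_3$, hence also $u_1$. So all the $v_i(u_j)$ vanish on $\cZ$.
Combining Proposition \ref{finite} with Theorem \ref{tensor} we have

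\begin{corollary}\label{su21}
Let $\pi_1$, $\pi_2$ and $\sigma$ be discrete series representations of
$SU(2,1)$. Then $\sigma$ occurs infinitely often in $\pi_1 \otimes \pi_2$ if and
only if all three are quaternionic and the central character of $\sigma$ is the
product of those of $\pi_1$ and $\pi_2$.
\end{corollary}

\noindent {\bf Remark.} In one instance of Corollary \ref{su21} all the objects
in the proof are classical. Let $\pi$ be the quaternionic discrete series
representation of $SU(2,1)$ with the infinitesimal character of the trivial
representation. It is the image of the CR Paneitz operator, which carries
functions on $X' = S^3$ to densities. The generic orbits on $(S^3)^3$ are
parameterized by Cartan's angular invariant. Functions of that invariant with
disjoint supports give the independent copies of $\pi$ in $\pi \otimes \pi$.
\hfill $\diamondsuit$

\end{document}
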